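\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}
\newtheorem{ques}[lem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}

\begin{document}

\title[Small entropy and branched double covers of $S^3$]
{On fibered branched double covers of the $3$-sphere with small entropy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hirose and Kin showed that the least entropy of a genus $g$ pseudo-Anosov map
whose mapping torus is a branched double cover of the $3$-sphere has order $1/g$.
We give a short proof, with the explicit upper bound $(\log 5)/g$ for every $g\ge 2$.
The monodromy is a rotation followed by the square of one Dehn twist.
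The Montesinos trick supplies the branched covering,
and one inequality between intersection numbers
gives both the pseudo-Anosov property and the entropy bound.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the entropy of surface bundles that are
branched double covers of $S^3$.
Let $\Sigma_g$ be the closed orientable surface of genus $g\ge 2$,
with mapping class group $\Mod(\Sigma_g)$.
An element $\phi=[f]$ of this group has the {\it mapping torus}
$$T_\phi=\Sigma_g\times\mathbb{R}\,/\,(p,t)\sim(f(p),t+1).$$
If $\phi$ is pseudo-Anosov, we write $\lambda(\phi)$ for its dilatation;
its {\it entropy} is $\log\lambda(\phi)$.
For $G\subset\Mod(\Sigma_g)$, the least dilatation of a pseudo-Anosov element of $G$
is denoted by $\delta(G)$.

Given a closed orientable $3$-manifold $M$, write $\phi\in D_g(M)$
if $T_\phi$ is a $2$-fold cover of $M$ branched over a link.
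When $M$ has a Heegaard splitting of genus $g$, such a $\phi$ exists by Sakuma~\cite{Sakuma},
and a pseudo-Anosov one exists by Brooks~\cite{Brooks}.
Hirose and Kin~\cite{HK} proved that $\log\delta(D_g(S^3))\asymp 1/g$,
that is, $g\log\delta(D_g(S^3))$ stays between two positive constants.
We reprove their theorem in the following explicit form.

\begin{theorem}\label{thm_main}
For every $g\ge 2$,
$$\frac{\log 2}{12g-12}\ \le\ \log\delta(D_g(S^3))\ \le\ \frac{\log 5}{g}.$$
In particular $\log\delta(D_g(S^3))\asymp 1/g$.
\end{theorem}

Here, as in \cite{HK}, the lower bound is Penner's~\cite{Penner},
which holds for all pseudo-Anosov elements of $\Mod(\Sigma_g)$.
For the upper bound, Hirose and Kin construct branched covers from skew-palindromic braids
and identify the base with $S^3$ by annulus twists.
They take the pseudo-Anosov property of the braids, the entropy estimate,
and a condition on the invariant foliations from their paper~\cite{HKbraids},
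which relies on the Thurston--Fried theory of fibered cones.
In \cite{HKmore} they extend this method to infinitely many other manifolds $M$.

The proof below uses no braids, fibered cones or train tracks,
and it does not need to find the invariant foliations.
Besides Penner's lower bound, it quotes three textbook facts on surfaces,
stated in Section~\ref{section_entropy}.
Our examples are built from three ingredients.
Put
$$n=2g+1,\qquad \e(t)=\exp(2\pi\sqrt{-1}\,t),\qquad \zeta=\e(1/n).$$

\noindent
{\bf 1. The surface.}
We take for $\Sigma_g$ the compact Riemann surface of
$$z^2=1+w^n.$$
The function $w$ makes it a double cover of the Riemann sphere $\Chat$,
branched at $\infty$ and at the $n$ roots of $w^n=-1$.
\medskip

\noindent
{\bf 2. The rotation $\rho$ and the reflection $r$.}
Let
$$\rho(z,w)=(z,\zeta^2w),\qquad r(z,w)=(\bar z,\bar w).$$
Since $n$ is odd, $\rho$ has order $n$.
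The involution $r$ reverses the orientation, and $r\rho=\rho^{-1}r$.
\medskip

\noindent
{\bf 3. The curve $c$.}
The roots of $w^n=-1$ cut the circle $|w|=1$ into $n$ closed arcs,
whose midpoints are the powers of $\zeta$.
Each arc joins two branch points, so its preimage in $\Sigma_g$ is a simple closed curve.
Let $c$ be the curve over the arc with midpoint $1$.
\medskip

We write $\tau_a$ for the right-handed Dehn twist about a curve $a$,
compose maps from right to left, and set
$$\phi_g=\tau_c^2\,\rho\in\Mod(\Sigma_g).$$

\begin{theorem}\label{thm_cover}
For every $g\ge 2$, the class $\phi_g$ belongs to $D_g(S^3)$.
\end{theorem}

\begin{rem}
The ideas combined here have the following sources.
Composing a rotation with a few twists to get small entropy is due to Penner~\cite{Penner}.
Proving the pseudo-Anosov property of a twisted map by estimating intersection numbers
is in the spirit of Fathi~\cite{Fathi}.
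Theorem~\ref{thm_cover} applies the method of Montesinos~\cite{MonSeifert,MonSurgery}
to an involution of the kind used by Sakuma~\cite{Sakuma}.
Finally, the coefficients in Lemma~\ref{lem_recurrence} are those of
$X^{2g+1}-2X^{g+1}-2X^g+1$, whose largest root is the dilatation
of the examples of Hironaka--Kin~\cite{HironakaKin} and Minakawa~\cite{Minakawa}.
We use nothing from these last two papers,
but we do not claim that the classes $\phi_g$ themselves are new.
\end{rem}

\section{Proof of Theorem \ref{thm_cover}}

Let $D\subset\mathbb{C}$ be the closed unit disk, let $S^1=\partial D$, and put
$$\kappa(v,u)=(\bar v,\bar u)\qquad\text{for }(v,u)\in\Chat\times S^1.$$
On the solid torus $D\times S^1$, the map $\kappa$ is the half turn about an axis
that pierces it in two arcs, and the quotient is a $3$-ball.

Let $R$ be an involution of a closed $3$-manifold $N$.
An $R$-invariant solid torus in $N$ is called {\it standard}
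if it is equivariantly homeomorphic to $(D\times S^1,\kappa)$.
We call $R$ a {\it covering involution} if $N/R\cong S^3$
and $N\to N/R$ is a $2$-fold cover branched over a link.
For example, $\kappa$ is a covering involution of $\Chat\times S^1$:
this manifold is the union of the standard solid tori $\{|v|\le1\}$ and $\{|v|\ge1\}$,
so the quotient consists of two balls glued along their boundaries.

\begin{lem}[Montesinos trick]\label{lem_trick}
Let $R$ be a covering involution of $N$.
Suppose that $(N',R')$ is obtained from $(N,R)$ by removing the interiors of disjoint
standard solid tori and gluing in standard solid tori equivariantly.
Then $R'$ is a covering involution.
\end{lem}

\begin{proof}
In the quotient, some disjoint balls are replaced by balls.
A homeomorphism between the boundaries of two balls extends by coning,
so $N'/R'\cong N/R\cong S^3$.
Near each of its fixed points $R'$ is still a half turn,
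so the quotient map is branched over a link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cover}]
We apply Lemma~\ref{lem_trick} twice.
\medskip

\noindent
{\it Step 1. From $\Chat\times S^1$ to $T_\rho$.}
Since $r\rho=\rho^{-1}r$, the formula $R[p,t]=[r(p),-t]$ defines an involution of $T_\rho$.

The function $z:\Sigma_g\to\Chat$ is the quotient map of the group $\langle\rho\rangle$.
This group fixes the three points over $z=1,-1,\infty$ and acts freely elsewhere.
At these points we use the local coordinates $v=w$, $v=w$ and $v=w^g/z$ respectively.
In each of them, $r(v)=\bar v$ and $\rho(v)=\e(\alpha)v$ for some real $\alpha$.
Let $U$ be the union of the three disks $|v|\le\epsilon$, with $\epsilon$ small.
The mapping torus of $\rho|_U$ consists of three solid tori,
and the coordinates $(\e(-\alpha t)v/\epsilon,\ \e(t))$ show that they are standard.
The three solid tori $z(U)\times S^1\subset\Chat\times S^1$ are standard as well,
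as one sees from the coordinate $(v/\epsilon)^n$ on each disk of $z(U)$.

Define a map between the exteriors of these two triples of solid tori by
$$F[(z,w),t]=\Bigl(z,\ \e(t/n)\,\frac{w^g}{|w|^g}\Bigr).$$
It is well defined, because replacing $(w,t)$ by $(\zeta^2w,t+1)$
multiplies the second entry by $\zeta^{2g+1}=1$.
The points of the exterior with a given value of $z$ form one circle,
parametrized by fixing $w$ and letting $t$ run over $\mathbb{R}/n\mathbb{Z}$.
This circle is mapped bijectively onto $\{z\}\times S^1$.
Hence $F$ is a homeomorphism, and the formula shows that $FR=\kappa F$.
By Lemma~\ref{lem_trick}, $R$ is a covering involution.
\medskip

\noindent
{\it Step 2. From $T_\rho$ to $T_{\phi_g}$.}
The map $r$ preserves $c$ and fixes exactly two of its points, namely $(\pm\sqrt2,1)$.
So $r$ reverses the orientations of both $c$ and $\Sigma_g$,
and $c$ has an annular neighborhood $[-1,1]\times S^1$ on which $r(s,u)=(s,\bar u)$.
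Therefore
$$V=\{[(s,u),t]\mid s^2+t^2\le 1/16\}\subset T_\rho$$
is a standard solid torus, with coordinates $(4(s+\sqrt{-1}\,t),\ u)$.

Both $T_\rho$ and $T_{\phi_g}$ are made from $\Sigma_g\times[-1,0]$
by gluing the bottom to the top, by $\rho$ and by $\tau_c^2\rho$ respectively.
Choose $\tau_c$ with support in $\{|s|<1/4\}$.
Then the only difference is the way the two halves of $V$ are joined along
the annulus $V\cap\{t=0\}$, and either way they form a solid torus.
Thus $T_{\phi_g}$ is obtained by gluing $D\times S^1$ to $T_\rho\setminus\operatorname{int}V$
along some homeomorphism $S^1\times S^1\to\partial V=S^1\times S^1$.
After an isotopy, this homeomorphism is an automorphism of the group $S^1\times S^1$.
It then commutes with $\kappa$, which is the inversion of that group.
So the gluing is equivariant, and $T_{\phi_g}$ has a covering involution by Lemma~\ref{lem_trick}.
\end{proof}

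\section{Proof of Theorem \ref{thm_main}}
\label{section_entropy}

From now on a {\it curve} is an essential simple closed curve in $\Sigma_g$,
usually taken up to isotopy, and $i(\cdot,\cdot)$ is the geometric intersection number.
We use the following standard facts.

\begin{enumerate}
\item[(F1)]
If $\phi\in\Mod(\Sigma_g)$ is not pseudo-Anosov, then it is periodic or reducible,
so some positive power of $\phi$ fixes a curve \cite[Chapter~13]{FM}.

\item[(F2)]
If $\phi$ is pseudo-Anosov and $a,b$ are curves, then
$i(\phi^k(a),b)/\lambda(\phi)^k$ has a finite positive limit as $k\to\infty$
\cite[Expos\'e~12]{FLP}.

\item[(F3)]
If $a_1,\dots,a_m$ are disjoint curves and
$\mu=\tau_{a_1}^{e_1}\cdots\tau_{a_m}^{e_m}$ with all $e_j>0$,
then for any curves $b$ and $y$ we have \cite[Proposition~3.4]{FM}
$$\Bigl|\,i(\mu(b),y)-\sum_{j=1}^m e_j\,i(a_j,b)\,i(a_j,y)\Bigr|\le i(b,y).$$
\end{enumerate}

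Fix $g\ge2$ and write $\phi=\phi_g$, $c_j=\rho^j(c)$ and $\tau_j=\tau_{c_j}$,
with indices modulo $n$.
Since $\rho^j\tau_c\rho^{-j}=\tau_j$, we have
\begin{equation}\label{eq_orbit}
\phi^k(c)=\tau_0^2\tau_1^2\cdots\tau_{k-1}^2(c_k)\qquad(k\ge0).
\end{equation}

\begin{lem}\label{lem_curves}
The curves $c_j$ and $c_k$ cross exactly once if $k-j\equiv g$ or $g+1\pmod n$,
and otherwise they are disjoint or equal.
The curves $c_0,\dots,c_{n-1}$ fill $\Sigma_g$:
no curve $x$ has $i(c_j,x)=0$ for all $j$.
\end{lem}

\begin{proof}
The curve $c_j$ lies over the arc with midpoint $\zeta^{2j}$.
Two distinct arcs meet only when they are adjacent,
and then their preimages cross once, over the common branch point.
Adjacency means $2(k-j)\equiv\pm1$, that is, $k-j\equiv g$ or $g+1\pmod n$.

In particular the $c_j$ are essential and pairwise in minimal position.
The complement of their union consists of three open disks,
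two over $\{|w|<1\}$ and one over $\{|w|>1\}\cup\{\infty\}$.
Hence they fill.
\end{proof}

\begin{lem}\label{lem_recurrence}
Let $x$ be a curve and put $u_k=i(\phi^k(c),x)$. Then
\begin{equation}\label{eq_recurrence}
|u_{k+2g+1}-2u_{k+g+1}-2u_{k+g}|\le u_k\qquad(k\ge0).
\end{equation}
\end{lem}

\begin{proof}
Let $h=\tau_0^2\cdots\tau_{g-1}^2$.
By Lemma~\ref{lem_curves}, every $\tau_j$ other than $\tau_g$ and $\tau_{g+1}$ fixes $c=c_0$.
Also $c_g$ and $c_{g+1}$ are disjoint, because $g\ge2$.
So \eqref{eq_orbit} gives
\begin{align*}
c&=h(c), & \phi^g(c)&=h(c_g),\\
\phi^{g+1}(c)&=h(c_{g+1}), & \phi^{2g+1}(c)&=h\,\tau_g^2\tau_{g+1}^2(c).
\end{align*}
Since $i(c_g,c)=i(c_{g+1},c)=1$, fact (F3) says that for every curve $y$,
$$|\,i(\tau_g^2\tau_{g+1}^2(c),y)-2\,i(c_{g+1},y)-2\,i(c_g,y)\,|\le i(c,y).$$
For $y=h^{-1}\phi^{-k}(x)$ this is \eqref{eq_recurrence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
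Suppose that $\phi$ is not pseudo-Anosov.
By (F1) there are a curve $x$ and an integer $m\ge1$ with $\phi^m(x)=x$.
The sequence $u_k=i(\phi^k(c),x)$ then has period $m$.
Let $S\ge 0$ be its sum over a period.
By Lemma~\ref{lem_recurrence},
$$2u_{k+g+1}+2u_{k+g}\le u_{k+2g+1}+u_k.$$
Summing over $k=0,\dots,m-1$ gives $4S\le2S$, so every $u_k$ is zero.
It follows by induction that $i(c_k,x)=0$ for all $k\ge0$.
Indeed, if this holds for the indices less than $k$,
then $\tau_0,\dots,\tau_{k-1}$ fix $x$, and \eqref{eq_orbit} gives $i(c_k,x)=u_k=0$.
This contradicts Lemma~\ref{lem_curves}.
Hence $\phi$ is pseudo-Anosov.

Now let $\lambda=\lambda(\phi)>1$ and let $x$ be any curve.
Divide \eqref{eq_recurrence} by $\lambda^k$ and let $k\to\infty$.
By (F2) we get
$$\lambda^{2g+1}\le2\lambda^{g+1}+2\lambda^g+1\le5\lambda^{g+1},$$
so $\lambda^g\le5$.
Since $\phi\in D_g(S^3)$ by Theorem~\ref{thm_cover}, the upper bound follows.
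The lower bound follows from Penner's inequality
$\log\delta(\Mod(\Sigma_g))\ge(\log2)/(12g-12)$ \cite{Penner}.
\end{proof}

Theorem~\ref{thm_main} shows that passing from $\Mod(\Sigma_g)$ to $D_g(S^3)$
raises the least entropy by at most a bounded factor.
This suggests a sharper question.

\begin{ques}
Does $\log\delta(D_g(S^3))\,/\log\delta(\Mod(\Sigma_g))$ tend to $1$ as $g\to\infty$?
\end{ques}

\end{document}
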